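\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}

\title{Dynamic Steiner Tree Below the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Steiner tree problem in a fixed weighted graph with $n$ vertices and $m$ edges, in which terminals are inserted and deleted. For general graphs, the best approximation ratio known to be achievable in sublinear update time has been $6+\eps$. The corresponding algorithm, due to Łącki, Oćwieja, Pilipczuk, Sankowski and Zych, takes $\tO(\sqrt n\log D)$ time per update, where $D$ is the aspect ratio of the metric.

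We obtain the ratio $2+\eps$ in $\tO(\sqrt n)$ time and the ratio $11/6+\eps$ in $\tO(n^{2/3})$ time. We also reach $\ln4+\eps$, the best ratio known for the static problem, in $O(m^{1-\delta})$ time for some $\delta=\delta(\eps)>0$. In planar graphs we obtain $2+\eps$ in polylogarithmic time. All algorithms are deterministic and use polynomial preprocessing. Their update times are amortized and do not depend on $D$.

The main tool is a reduction from the dynamic problem to a static one, which loses only $\eps$ in the approximation ratio.
\end{abstract}

\section{Introduction}
Consider a live broadcast whose viewers come and go, while the network that carries it stays the same. The operator may study the network in advance, but has to adjust the distribution tree quickly whenever the audience changes. Formally, we may preprocess a graph $G=(V,E)$ with positive edge weights. Afterwards, vertices enter and leave a terminal set $S$, and we have to keep a cheap tree that connects $S$.

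The model goes back to Imase and Waxman~\cite{IW}, who counted the changes made to the tree. Łącki, Oćwieja, Pilipczuk, Sankowski and Zych~\cite{LOPSZ} were the first to achieve update time sublinear in $n$. Their ratio $6+\eps$ in general graphs is essentially a product of two losses. A factor of $2$ comes from replacing the Steiner tree by a minimum spanning tree of the terminals, and a factor of $3$ comes from a distance oracle. They asked whether a dynamic algorithm can go below the factor of $2$, and whether the dependence on the aspect ratio $D$ can be removed. To our knowledge their bounds have not been improved; a November 2026 account~\cite{GHMY} still quotes $6+\eps$ for this model.

In this paper we remove the factor of $3$ without increasing the update time, and we answer both of these questions positively.

\subsection{Our results}
\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
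\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Graphs}&\textbf{Ratio}&\textbf{Update time}&\textbf{Previous result~\cite{LOPSZ}}\\\hline
general&$2+\eps$&$\tO(\sqrt n)$&$6+\eps$ in $\tO(\sqrt n\log D)$\\\hline
general&$11/6+\eps$&$\tO(n^{2/3})$&no ratio below $2$\\\hline
general&$\ln4+\eps$&$O(m^{1-\delta(\eps)})$&no ratio below $2$\\\hline
general, $\ell\ge2$&$4\ell-6+\eps$&$\tO(n^{1/\ell})$&$8\ell-4$ in $\tO(n^{1/\ell})$\\\hline
planar&$2+\eps$&$\log^{O(1)}n$&$2+\eps$ in $\tO(\sqrt n\log D)$,\\
&&&$4+\eps$ in $O(\log^6n)$\\\hline
\end{tabular}
\caption{Fully dynamic algorithms for fixed $\eps>0$ and a fixed integer $\ell$.}\label{tab}
\end{table}

Our bounds are listed in Table~\ref{tab} and proved in Theorems~\ref{thm:pairs}, \ref{thm:triples} and~\ref{thm:ln4}. The algorithms are deterministic, and the update times are amortized. The solution is stored explicitly, and an update changes polylogarithmically many of its edges in the amortized sense. The third bound is sublinear in $n$ whenever $m\le n^{1+\delta}$. Its ratio cannot be lowered without improving on the best static algorithm~\cite{BGRS}. Two ingredients are common to all the results.

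\paragraph{A reduction to a batch problem.}
We show that it suffices to solve a static Steiner problem in the preprocessed graph, in which one may pay a penalty for leaving a component unconnected. An $\alpha$-approximation that spends time $T$ per terminal gives an $(\alpha+\eps)$-approximation with update time $\tO(T)$. The reduction does not need the solution to be a spanning tree of the terminals.

\paragraph{Local search with few candidates.}
We solve the batch problem with the local search of Traub and Zenklusen~\cite{TrZ}. The new point is that, once a few vertices are connected for free, only a small part of the possible moves has to be examined.

\paragraph{Limitations.}
The natural goal is the ratio $\ln4+\eps$ in time sublinear in $n$ for graphs of every density. We reach it only for sparse graphs; in dense graphs we stop at $11/6+\eps$. Our preprocessing is also heavier than that of~\cite{LOPSZ}. Theorem~\ref{thm:pairs} stores all $n^2$ distances, and the other two theorems use tables of size $n^3$ and $n^{O_\eps(1)}$. Note that any ratio below $3$ requires $\Omega(n^2)$ bits in dense graphs, since with two terminals it reveals adjacency in a bipartite graph. Finally, our hidden constants are at least exponential in $1/\eps$, whereas those of~\cite{LOPSZ} are polynomial.

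\subsection{Related results}
\paragraph{Dynamic and online Steiner tree.}
Constant competitive ratios with few changes per update were obtained in~\cite{GGK,GK}; these works do not aim at sublinear running time. Fast algorithms for terminal updates are known in doubling metrics~\cite{CKMPS} and in Euclidean spaces~\cite{CGJWX}. Giliberti et al.~\cite{GHMY} recently obtained a constant ratio in $\tO(n^{1/2+\zeta})$ time for a different model, in which the edges change and the terminals are fixed.

\paragraph{Static and sublinear algorithms.}
The ratios $11/6$ and $\ln4+\eps$ were first obtained in polynomial time by Zelikovsky~\cite{Zel} and by Byrka et al.~\cite{BGRS}. Estimating the optimum with few distance queries, without preprocessing, is studied in~\cite{CS,CKT,MRTV}. In that model a ratio below $5/3$ cannot be achieved with a sublinear number of queries~\cite{CKT}.

\paragraph{Origins of the techniques.}
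Rebuilding at geometrically growing periods goes back to Bentley and Saxe~\cite{BS}, and Gupta and Peng~\cite{GP} used lazy rebuilding for approximate matchings. Counting components across distance thresholds is familiar from~\cite{CS}. Witness trees and their random analysis are from~\cite{BGRS}, and the moves and the potential of our local search are from~\cite{TrZ}. Section~\ref{sec:labels} adapts known constructions, which we credit there.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:overview} outlines the ideas. Section~\ref{sec:labels} prepares distance labels. Section~\ref{sec:reduction} contains the reduction and Section~\ref{sec:search} the local search. Section~\ref{sec:algorithms} combines them, and Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelim}
The graph $G$ is undirected and connected, and arithmetic on weights takes unit time. We write $d$ for the shortest-path metric, which we precompute. As in~\cite{LOPSZ}, an edge of a solution is a pair of vertices and stands for a shortest path. The total length of an edge set $F$ is $d(F)$.

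For $X\subseteq V$, let $\st(X)$ be the length of an optimal Steiner tree of $X$. Such a tree can be chosen with fewer than $2|X|$ edges, and a minimum spanning tree of $X$ has length at most $2\,\st(X)$.

To \emph{maintain an $\alpha$-approximate Steiner tree} means to store a forest of total length at most $\alpha\,\st(S)$, one of whose trees contains $S$. Initially $S=\emptyset$. The parameters $0<\eps<1$ and $\ell$ are constants, and $\tO$ hides factors polylogarithmic in $n$.

\begin{theorem}[\cite{BD}]\label{thm:bd}
Let $k\ge2$. Every nonempty $X\subseteq V$ has a family $\mathcal C$ of fewer than $|X|$ subsets, each of size between $2$ and $k$, that forms a connected hypergraph on $X$ and satisfies $\sum_{\tau\in\mathcal C}\st(\tau)\le(1+1/\lfloor\log_2k\rfloor)\,\st(X)$.
\end{theorem}

\begin{theorem}[Universal tours~\cite{JLNRS}]\label{thm:order}
One can compute in polynomial time a linear order on $V$ such that, for every $X\subseteq V$, the path visiting $X$ in this order has length at most $\beta\,\st(X)$, where $\beta=O(\log^4n)$.
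\end{theorem}

We also use three standard tools. Given at most $n$ sets of size at least $\Delta$ in a universe of size $u$, the greedy algorithm finds a \emph{hitting set} of size at most $1+(u/\Delta)\ln n$ in near-linear time. Link-cut trees~\cite{ST} find the heaviest edge on a path of a changing forest. The deterministic structure of~\cite{HLT} maintains a spanning forest under edge insertions and deletions. The last two take polylogarithmic amortized time per operation.

\section{Overview of our algorithms}\label{sec:overview}
\paragraph{Levels.}
Suppose that we only care about edges of length about $r$. Then one update is worth about $r$, and the terminals can be thinned out to $\tO(\st(S)/r)$ representatives. Hence we can afford to recompute this part of the solution after a number of updates that is nearly proportional to its size. We keep $O(\log n)$ such parts, called levels. Each level takes the connections made by the finer levels as given.

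Cutting a Steiner tree between two scales costs something for every component that is still separate at the cut. Each level therefore tries a constant number of cuts and takes the one at which this cost is smallest. Levels are indexed by their size and not by their scale, which is why $D$ does not appear.

\paragraph{Hubs.}
A level that is rebuilt every $q$ updates already tolerates an error of $q$ long edges. It may therefore treat $O(q)$ vertices, called hubs, as connected for free. If $q$ is small, the level has few terminals and we examine all tuples of them. If $q$ is large, we place hubs so that every terminal has few vertices closer than its nearest hub, and we look no further. Balancing the two cases gives $\sqrt n$ for pairs and $n^{2/3}$ for triples. For larger tuples we replace hubs by a dynamic program of size almost linear in $m$, which finds many improving moves in one run.

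\section{Distance labels}\label{sec:labels}
The following notion is essentially the bipartite emulator of~\cite{LOPSZ}.

\begin{definition}
A \emph{labeling} of size $T$ and stretch $\lambda$ assigns to every $v\in V$ a set $B(v)$ of at most $T$ portals and numbers $a(v,x)$ for $x\in B(v)$. We require that
\[
\hat d(u,v):=\min_{x\in B(u)\cap B(v)}\bigl(a(u,x)+a(v,x)\bigr)
\]
satisfies $d(u,v)\le\hat d(u,v)\le\lambda d(u,v)$ for all $u\ne v$.
\end{definition}

Planar graphs have labelings of size $O(\eps^{-1}\log^2n)$ and stretch $1+\eps$, computable in polynomial time \cite[Section~7.1.2]{LOPSZ}, based on~\cite{Tho}. The next lemma uses the nearest-terminal observation of~\cite{Meh,LOPSZ}.

\begin{lemma}\label{lem:gamma}
Given $R\subseteq V$, in $\tO(|R|T)$ time one can build a graph $\Gamma(R)$ on $R$ in which any two vertices $u\neq v$ are joined by a path whose edges have length at most $\hat d(u,v)$ each.
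\end{lemma}
\begin{proof}
For each portal $x$, among the vertices $v\in R$ with $x\in B(v)$ choose one, $t$, with the smallest $a(t,x)$, and join it to all the others. If $x$ attains $\hat d(u,v)$, then $d(u,t)$ and $d(v,t)$ are at most $a(u,x)+a(v,x)$.
\end{proof}

For general graphs we use a deterministic form of the hierarchy of Thorup and Zwick~\cite{TZ05}. Fix $\ell\ge2$ and let $\Delta=\lceil n^{1/\ell}\ln n\rceil$ and $A_0=V$. For $i=0,\dots,\ell-2$, put into $B(v)$ the $\Delta$ vertices of $A_i$ nearest to $v$, or all of $A_i$ if it is smaller. Let $A_{i+1}\subseteq A_i$ be a greedy hitting set of these $n$ lists. Finally, put $A_{\ell-1}$ into every $B(v)$, and let $a(v,x)=d(v,x)$.

Since $|A_{i+1}|\le1+|A_i|/n^{1/\ell}$, we have $|A_{\ell-1}|=O(n^{1/\ell})$, and the labels have size $\tO(n^{1/\ell})$. For each $i$, the label $B(v)$ contains a vertex of $A_i$ nearest to $v$. Moreover,
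\begin{equation}\label{eq:tz}
x\in A_i\setminus B(v)\quad\text{implies}\quad i\le\ell-2\ \text{ and }\ d(v,A_{i+1})\le d(v,x).
\end{equation}

\begin{lemma}\label{lem:tz}
This labeling has stretch $2\ell-1$. Furthermore, for any $u\ne v$, either $\hat d(u,v)\le(2\ell-3)d(u,v)$, or both $u$ and $v$ are within distance $(\ell-1)d(u,v)$ of $A_{\ell-1}$.
\end{lemma}
\begin{proof}
Let $z=d(u,v)$ and suppose that both vertices are within $iz$ of $A_i$, which holds for $i=0$. Let $x\in B(v)$ be a vertex of $A_i$ nearest to $v$, so $d(u,x)\le(i+1)z$. If $x\in B(u)$, then $\hat d(u,v)\le(2i+1)z$ and we stop. Otherwise $d(u,A_{i+1})\le(i+1)z$ by~\eqref{eq:tz}. The same holds with $u$ and $v$ exchanged, so we either stop or proceed to $i+1$. We stop at $i=\ell-1$ at the latest.
\end{proof}

Let $G^+$ be $G$ together with all edges $vx$ for $x\in B(v)$, with lengths given by $d$. The following property is known~\cite{EN,HP}; we include a proof for our version of the labels.

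\begin{lemma}\label{lem:hop}
There is a constant $\chi=\chi(\ell,\eps)$ such that any $u,v$ are joined in $G^+$ by a path with at most $\chi$ edges and length at most $(1+\eps)d(u,v)$.
\end{lemma}
\begin{proof}
Let $\eta=\eps/\ell$, $N=\lceil8/\eta\rceil$ and $z=d(u,v)$. We show by induction on $i\le\ell-1$ that one of the following holds: (a) there is a $u$--$v$ path with $O(1)$ edges and length at most $(1+i\eta)z$; (b) $i\le\ell-2$ and both $u,v$ are within $2z$ of $A_{i+1}$. For $i=0$ this follows from~\eqref{eq:tz}.

For $i\ge1$, cut a shortest $u$--$v$ path of $G$ into at most $N+1$ subpaths of length at most $z/N$, joined by single edges. If the ends of every subpath satisfy (a) for $i-1$, we concatenate the resulting paths. Otherwise, let $u'$ be the start of the first subpath that fails (a), and $v'$ the end of the last one. They have neighbors $x,y\in A_i$ in $G^+$ at distance at most $2z/N$, and $d(x,y)\le d(u',v')+4z/N$.

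If $x=y$ or $xy$ is an edge, the route $u,\dots,u',x,y,v',\dots,v$ has length at most $(1+(i-1)\eta)z+8z/N$, so (a) holds. If not, then~\eqref{eq:tz} gives $d(u,A_{i+1})\le d(u,x)+d(x,y)\le z+6z/N\le2z$, and likewise for $v$.
\end{proof}

\section{From dynamic instances to batch instances}\label{sec:reduction}
A \emph{batch instance} consists of a nonempty set $R\subseteq V$, a partition $\cP$ of $R$, a penalty $b>0$ and a real tolerance $q>0$. For an edge set $F$, take the graph $(V,F)$ and declare the vertices of each part of $\cP$ connected. The components of the result split $R$ into \emph{classes}, whose number we denote by $\cl(\cP,F)$. Let
\[
\pen(F)=d(F)+b\,(\cl(\cP,F)-1),\qquad \opt=\min_F\pen(F).
\]

\begin{definition}
An \emph{$(\alpha,T)$-solver} is a deterministic algorithm that preprocesses $G$ in polynomial time. Then, given a batch instance with $|R|\le\kappa q$, it returns in time $|R|\,T\,(\kappa\log n)^{O(1)}$ a set $F$ of $O(|R|)$ edges with $\pen(F)\le\alpha\,\opt+O(qb)$. The hidden constants do not depend on $\kappa$.
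\end{definition}

Throughout this section we assume an $(\alpha,T)$-solver and a labeling of size $\tO(T)$ and stretch $\lambda$, where $\alpha$ and $\lambda$ are constants.

\subsection{Choosing the scales}
List a set $X\subseteq V$ in the order of Theorem~\ref{thm:order}, and call the distances between consecutive vertices \emph{gaps}. For $r>0$ define
\[
N_X(r)=\sum_{\text{gaps }z}\min(z/r,1).
\]
This function is continuous. It equals $|X|-1$ for small $r$ and then strictly decreases to $0$. The product $rN_X(r)$ is nondecreasing and at most $\beta\,\st(X)$. Inserting or deleting one vertex changes $N_X(r)$ by at most $2$.

Cut $X$ greedily into maximal \emph{intervals} whose inner gaps sum to at most $r$. There are at most $N_X(r)+1$ intervals, because each one except the last contributes at least $1$ to $N_X(r)$ together with the gap that follows it.

We keep $S$ and its gaps in balanced search trees with subtree sums. In polylogarithmic time we can then solve an equation $N_S(r)=Q$, or find the end of the next interval.

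Fix the constants
\[
k=2^{\lceil1/\eps\rceil},\qquad\gamma=\lceil\lambda k/\eps\rceil,\qquad M=\lceil\lambda\gamma k/\eps\rceil,\qquad\Lambda=2^{M+1}.
\]
There are levels $j=0,\dots,L$, where $L=\lceil\log_\Lambda2n\rceil$. Let $Q_j=\Lambda^j/2$ and $q_j=Q_j/K$. Here $2K$ is the least power of $\Lambda$ with $K\ge C\beta L$, for a large constant $C\geq4$ fixed at the end. Thus $K=O(\log^5n)$, and each $q_j$ is a power of $\Lambda$.

Level $j$ is rebuilt after every update if $q_j\le1$, and after every $q_j$-th update otherwise. Whenever level $j+1$ is rebuilt, so is level $j$, and we process the levels in decreasing order of $j$.

Let $S_j$ be the terminal set at the last rebuild of level $j$. The level is \emph{active} if $|S_j|>Q_j+1$, and then its scale $\rho_j$ is defined by $N_{S_j}(\rho_j)=Q_j$. Otherwise it is \emph{idle}; it then has no edges, and we set $\rho_j=r_j=0$. Level $L$ is always idle.

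\begin{lemma}\label{lem:scales}
If level $j+1$ is active, then level $j$ is active and $\rho_j\ge2^M\rho_{j+1}$. Moreover, at any time $q_j\rho_j\le2\beta\,\st(S)/K$.
\end{lemma}
\begin{proof}
Fewer than $q_{j+1}$ updates separate $S_j$ from $S_{j+1}$, so
\[
N_{S_j}(\rho_{j+1})\ge Q_{j+1}-2q_{j+1}\ge Q_{j+1}/2=2^MQ_j.
\]
Hence level $j$ is active and $\rho_j>\rho_{j+1}$. The monotonicity of $rN_{S_j}(r)$ gives $\rho_jQ_j\ge\rho_{j+1}2^MQ_j$. Similarly, for an active level, $\rho_jQ_j/2\le\rho_jN_S(\rho_j)\le\beta\,\st(S)$.
\end{proof}

\subsection{Rebuilding a level}
Level $j$ owns an edge set $F_j$ and a radius $r_j$. Write $F_{>j}=\bigcup_{i>j}F_i$. We keep the following invariant.
\begin{equation}\label{eq:inv}
\text{Any two vertices of $S_j$ at distance at most $2r_j$ are connected in $F_j\cup F_{>j}$.}
\end{equation}
To rebuild level $j$, we discard $F_j$. If the level is now active, we proceed as follows.
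\begin{enumerate}
\item \emph{Representatives.} If level $j+1$ is idle, let $R=S_j$. Otherwise call a terminal \emph{old} if it has not been updated since the last rebuild of level $j+1$. Cut $S_j$ into intervals for $r=\rho_{j+1}$. Let $R$ consist of the first old terminal of each interval that has one, and of all terminals that are not old.

Let $\pi:S_j\to R$ fix $R$ and map any other terminal to the old representative of its interval. Then $d(v,\pi(v))\le\rho_{j+1}$, and $v$ is connected to $\pi(v)$ in $F_{>j}$ by the invariant of level $j+1$. Let $\cP$ be the partition of $R$ into components of $F_{>j}$.

\item \emph{The cut.} Let $\Gamma_t$ consist of the edges of $\Gamma(R)$ of length at most $\lambda t$. By Lemma~\ref{lem:gamma}, it connects any two vertices of $R$ at distance at most $t$. Let $c(t)=\cl(\cP,\Gamma_t)$. Among the $M$ \emph{candidates} $2\rho_j,4\rho_j,\dots,2^M\rho_j$, choose $t_j$ minimizing $t\,(c(t)-1)$. Set $r_j=\gamma t_j$ and $b_j=3\lambda r_j$.

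\item \emph{Solving.} Run the solver on $(R,\cP,b_j,q_j)$, obtaining $F$. Scan $\Gamma_{3r_j}$ and add every edge that joins two different current classes. The result is $F_j$.
\end{enumerate}
Every edge added in the scan has length at most $b_j$ and removes a class, so $d(F_j)\le\pen(F)$. Two vertices of $S_j$ at distance at most $2r_j$ have representatives at distance at most $2r_j+2\rho_{j+1}\le3r_j$, which proves~\eqref{eq:inv}.

We maintain a spanning forest of $\bigcup_jF_j$ using~\cite{HLT}. It is our output, and we also use it to compute $\cP$. If $|S|\le1$, all levels are idle. Otherwise $S_0=S$ and $N_S(\rho_0)=1/2$, so $\rho_0$ is twice the sum of all gaps. Thus~\eqref{eq:inv} for $j=0$ shows that $S$ is connected.

\subsection{Analysis}
Fix a moment with $|S|\ge2$, and let $\mathcal C$ be the family of Theorem~\ref{thm:bd} for $S$ and $k$. Put $\Sigma=\sum_{\tau\in\mathcal C}\st(\tau)\le(1+\eps)\st(S)$, and let $g(r)$ be the number of sets $\tau\in\mathcal C$ with $\st(\tau)>r$.

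Consider an active level $j$, with $R$, $\cP$ and $\pi$ as at its last rebuild. Let $U$ be the set of vertices updated since the last rebuild of level $j+1$. Then $|U|\le q_{j+1}$ and $S\setminus U=S_j\setminus U=S_{j+1}\setminus U$. For $v\in S$ let $f(v)=\pi(v)$ if $v\notin U$, and $f(v)=v$ otherwise. Note that $R\subseteq f(S)\cup U$. The next lemma transfers $\mathcal C$ to the outdated instance of level $j$.

\begin{lemma}\label{lem:transfer}
Let $0\le r\le r'$. Let $\cQ$ be a partition of $R$ in which $\pi(u)$ and $\pi(v)$ share a part whenever $u,v\in S\setminus U$ and $d(u,v)\le2r$. Let $E'$ be the union of optimal Steiner trees of the sets $f(\tau)$, over all $\tau\in\mathcal C$ with $r<\st(\tau)\le r'$. Then
\[
\cl(\cQ,E')-1\le k\,g(r')+2q_{j+1}.
\]
\end{lemma}
\begin{proof}
One extra edge removes at most one class, so it suffices to connect $R$ with $kg(r')+2|U|$ extra edges. Add a spanning tree of $f(\tau)$ for every $\tau$ with $\st(\tau)>r'$. Fix $z\in f(S)$ and join every vertex of $U$ to $z$. Call $\tau\in\mathcal C$ \emph{small} if $\st(\tau)\le r$. For every $v\in U$ that shares a small set with some vertex of $S\setminus U$, choose one such vertex $u_v$ and join $\pi(u_v)$ to $z$.

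We check that $f(\tau)$ is now connected for each small $\tau$. The images of $\tau\setminus U$ share a part of $\cQ$, and $\tau\cap U$ is joined to $z$. If there are $u\in\tau\setminus U$ and $v\in\tau\cap U$, then $d(u,u_v)\le2r$, so $\pi(u)$ is connected to $\pi(u_v)$ and hence to $z$. For the other sets $\tau$, the set $f(\tau)$ is connected by construction. As $\mathcal C$ is connected, so is $f(S)\cup U\supseteq R$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\opt_j$ be the optimum of the batch instance of level $j$. Let $\Sigma_j$ be the sum of $\st(\tau)$ over $\tau\in\mathcal C$ with $r_{j+1}<\st(\tau)\le r_j$. Then
\[
\opt_j\le(1+\eps)\Sigma_j+\eps\,r_jg(r_j)+3\eps\sum_tt\,g(t/4)+O(q_j\rho_j),
\]
where $t$ ranges over the candidates of level $j$. The hidden constant does not depend on $K$.
\end{lemma}
\begin{proof}
Every candidate satisfies $t\ge4\rho_{j+1}$. So terminals within distance $t/2$ have representatives within distance $t$. Lemma~\ref{lem:transfer}, applied to the classes of $(\cP,\Gamma_t)$ with $r=r'=t/4$, gives $c(t)-1\le kg(t/4)+2q_{j+1}$. A minimum is at most the average, so
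\begin{equation}\label{eq:cut}
b_j(c(t_j)-1)\le\frac{3\lambda\gamma}{M}\sum_tt\,\bigl(kg(t/4)+2q_{j+1}\bigr)\le3\eps\sum_tt\,g(t/4)+O(q_j\rho_j).
\end{equation}

Next apply Lemma~\ref{lem:transfer} with $\cQ=\cP$, $r=r_{j+1}$ and $r'=r_j$. Its assumption holds by the invariant of level $j+1$. For each set $\tau$ counted in $\Sigma_j$ we have
\[
\st(f(\tau))\le\st(\tau)+k\rho_{j+1}\le\st(\tau)+kr_{j+1}/\gamma\le(1+\eps)\st(\tau),
\]
so $d(E')\le(1+\eps)\Sigma_j$.

Extend $E'$ by edges of $\Gamma_{t_j}$ as long as they join different classes. This adds at most $kg(r_j)+2q_{j+1}$ edges of length at most $\lambda t_j$. Their total length is at most $\eps r_jg(r_j)+O(q_j\rho_j)$. At most $c(t_j)$ classes remain, and~\eqref{eq:cut} bounds their penalty.
\end{proof}

\begin{theorem}\label{thm:reduction}
Suppose that there are an $(\alpha,T)$-solver and a polynomial-time computable labeling of size $\tO(T)$ and constant stretch. Then, after polynomial preprocessing, an $(\alpha+\eps)$-approximate Steiner tree can be maintained deterministically with $\tO(T)$ amortized time and $O(\log^6n)$ amortized edge changes per update.
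\end{theorem}
\begin{proof}
By Lemma~\ref{lem:scales}, the candidates of all active levels form a sequence in which each term is at least twice the previous one. The same is true of the radii $r_j$. Summing over all active levels, we get
\[
\sum_tt\,g(t/4)=\sum_{\tau\in\mathcal C}\ \sum_{t<4\st(\tau)}t\le8\Sigma,\qquad\sum_jr_jg(r_j)\le2\Sigma,\qquad\sum_j\Sigma_j\le\Sigma.
\]
Since $d(F_j)\le\alpha\,\opt_j+O(q_j\rho_j)$, Lemmas~\ref{lem:level} and~\ref{lem:scales} give
\[
\sum_jd(F_j)\le\alpha(1+27\eps)\Sigma+O(\beta L/K)\,\st(S).
\]
We choose $C$ so that the last term is at most $\eps\,\st(S)$, and rescale $\eps$.

In Step 1 there are at most $Q_{j+1}+2q_{j+1}+1$ intervals and at most $q_{j+1}$ terminals that are not old. If level $j+1$ is idle, then $|S_j|\le Q_{j+1}+1+q_{j+1}$. In both cases $|R|\le3Q_{j+1}=\kappa q_j$ for $\kappa=3\Lambda K$, and $R$ is found in $\tO(Q_{j+1})$ time. The map $\pi$ is never computed. Thus a rebuild takes $\tO(q_jT)$ time and changes $O(\kappa q_j)$ edges. It happens once per $\max(q_j,1)$ updates, and there are $O(\log n)$ levels.
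\end{proof}

\section{Local search for batch instances}\label{sec:search}
Fix a batch instance and a constant $k\ge2$, unrelated to the $k$ of Section~\ref{sec:reduction}. Let $s=|R|\le\kappa q$. We assume $q\le s$, as otherwise $F=\emptyset$ is a valid answer. Let $\theta=qb/(ks)$, so that $b/(k\kappa)\le\theta\le b/k$.

\subsection{Links and tournaments}
A \emph{link} on a set $\tau\subseteq V$ with $2\le|\tau|\le k$ has two parts. The first is a spanning tree of $\tau$, whose edges are called \emph{witnesses}. The second is a list of at most $2k$ \emph{supporting} edges $f$, each with a nonempty set $W_f$ of witnesses. For every witness $uv$, the edges $f$ with $uv\in W_f$ must connect $u$ and $v$.

The \emph{price} of the link is $\sum_fd(f)H(|W_f|)$, where $H(i)=1+\frac12+\dots+\frac1i$. Let $\phi(\tau)$ be the least price of a link on $\tau$. We tabulate cheapest links by brute force during preprocessing. Clearly $\phi(\{u,v\})\le d(u,v)$. A star centered at any vertex $x$, with witnesses $wu$ and $wv$, shows that
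\begin{equation}\label{eq:star}
\phi(\{u,v,w\})\le d(u,x)+d(v,x)+\tfrac32d(w,x).
\end{equation}

We will use the following random process twice. It is the marking scheme of~\cite{BGRS}, with expiry added. Take an optimal Steiner tree of a set $Y$, $|Y|\ge2$, rooted at $y\in Y$. By duplicating vertices and shortcutting, we may assume that the root has one child, that the leaves are the other terminals, and that all remaining nodes have two children.

Each leaf $v$ has a \emph{range} in $[0,\infty]$ and sends a token, also called $v$, towards the root. The token \emph{expires} and stops at the first node $x$ for which $d(v,x)$ is at least its range. When two unexpired tokens meet, a fair coin decides which one \emph{wins} and continues; the other one stops. A token also stops at the root.

The paths $P_v$ travelled by the tokens are edge-disjoint. For $e\in P_v$, let $J_e$ be the number of wins of $v$ after it has crossed $e$. Put $J_e=0$ if no token crosses $e$. Every contest uses a fresh coin, so
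\begin{equation}\label{eq:wins}
\Pr[J_e\ge i]\le2^{-i}.
\end{equation}

\begin{lemma}[\cite{BGRS}]\label{lem:ln4}
$\phi(\tau)\le\ln4\cdot\st(\tau)$.
\end{lemma}
\begin{proof}
Run the tournament on $\tau$ with infinite ranges. As witnesses take all loser--winner pairs and the pair formed by the last token and the root. Support each of them by its path in the tree. An edge $e$ supports $1+J_e$ witnesses, and $\mathbb E\,H(1+J_e)\le\sum_{i\ge0}2^{-i}/(i+1)=\ln4$.
\end{proof}

\subsection{Moves and passes}
For an ultrametric $\mu$, in which we allow zero distances, and a set $\tau=\{v_1,\dots,v_j\}$, define
\[
\mu(\tau)=\sum_{i=2}^j\min_{i'<i}\mu(v_{i'},v_i)=\int_0^\infty(\nu_r(\tau)-1)\,dr.
\]
Here $\nu_r(\tau)$ is the number of equivalence classes of the relation $\mu\le r$ that meet $\tau$. The integral shows that the order of the vertices is irrelevant. It also shows that $\mu(X)\le\sum_\tau\mu(\tau)$ for any connected hypergraph of sets $\tau$ on $X$.

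The \emph{bottleneck distance} of two vertices in a weighted graph is the least possible maximum weight on a path between them. It is an ultrametric, and its value on the whole vertex set is the weight of a minimum spanning tree.

The search takes as a parameter a set $A\subseteq V$ of \emph{hubs}, which contains a fixed vertex $x_0\in R$ and $O(q)$ other vertices. By default $A=\{x_0\}$. Let $h(v)=\min(b,d(v,A))$. We introduce a new vertex $\bot$ and two more kinds of links, each with one witness.
\begin{itemize}
\item A \emph{free link} joins two vertices in one part of $\cP$. It has no support and price $0$.
\item The \emph{exit link} of $v\in R$ has witness $v\bot$ and price $h(v)$. It is supported by an edge to a nearest hub if $d(v,A)\le b$, and by a fictitious edge of length $b$ otherwise.
\end{itemize}

The state is a spanning tree $W$ of $R\cup\{\bot\}$ made of witnesses, together with their supporting edges. Supporting edges of different links count as different copies. When a witness leaves $W$, it is deleted from all sets $W_f$, and $f$ is discarded once $W_f$ is empty. Define
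\[
w(e)=\sum_{f:\,e\in W_f}\frac{d(f)}{|W_f|}\quad(e\in W),\qquad\Phi=\sum_fd(f)H(|W_f|).
\]
Then $w(W)$ is the total length of the support. Let $\mu_W$ be the bottleneck distance of $(W,w)$. We start with all exit links, so initially $\Phi\le sb$.

A \emph{move} inserts a link on $\tau=\{v_1,\dots,v_j\}$. For $i=2,\dots,j$, we delete the heaviest edge on the path from $v_i$ to $v_1$ and then treat $v_i$ as identified with $v_1$. This deletes total weight $\mu_W(\tau)$, and adding the new witnesses makes $W$ a tree again. The move is \emph{permitted} if
\[
\text{price}\le kb\qquad\text{and}\qquad\text{price}+\theta\le\mu_W(\tau).
\]
With link-cut trees, a move is tested and executed in $O(\log n)$ time.

As $H(a)-H(a-i)\ge i/a$, the deletions lower $\Phi$ by at least $\mu_W(\tau)$. The insertion raises $\Phi$ by the price. Hence there are at most $sb/\theta=ks^2/q$ permitted moves in total. The weight of a surviving witness never decreases, and it never exceeds $kb$.

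A \emph{pass} examines the free links along a spanning tree of each part, all exit links, and the cheapest links on the sets in a given list $\cL$ of subsets of $R$. It executes each move that is permitted when examined. We stop after the first pass with fewer than $q$ moves. The output $F$ is the non-fictitious support as it was at the \emph{start} of this last pass. It has $O(s)$ edges. There are at most $1+k\kappa^2$ passes, so the search takes $\tO(\kappa^2(s+|\cL|))$ time.

\subsection{The certificate}
Let $W_0$ be the weighted tree at the start of the last pass, and let $Z$ be the set of vertices of $R$ in the links inserted during that pass. Let $\mu$ be the bottleneck distance of $W_0$ with additional edges $z\bot$ of weight $0$ for all $z\in Z$.

\begin{lemma}\label{lem:cert}
The following hold.
\begin{enumerate}
\item $\pen(F)\le\mu(R\cup\{\bot\})+O(qb)$.
\item $\mu(v,\bot)\le h(v)+\theta$ for $v\in R$, and $\mu(u,v)\le\theta$ for $u,v$ in one part of $\cP$.
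\item $\mu(\tau)\le kb$ for all $\tau\subseteq R$ with $|\tau|\le k$, and $\mu(\tau)\le\phi(\tau)+\theta$ for $\tau\in\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Through $\cP$ and $F$, every vertex of $R$ is connected to a hub or to the end of a fictitious edge. Hence $\pen(F)\le w(W_0)+(|A|-1)b$. Each of the $|Z|\le kq$ additional edges lowers the weight of the minimum spanning tree by at most $kb$. This proves the first item.

During the last pass, every edge of $W$ either comes from $W_0$ and has not become lighter, or has both ends in $Z\cup\{\bot\}$. So $\mu_W\ge\mu$ throughout. Consider an examined link on $\tau$ of price at most $kb$. If it was inserted, then $\mu(\tau)=0$. Otherwise $\mu(\tau)\le\mu_W(\tau)<\text{price}+\theta$. Since $\mu$ is an ultrametric, the second item follows.

In particular all $\mu$-distances are at most $b+\theta$, so $\mu(\tau)\le(k-1)(b+\theta)\le kb$ for $|\tau|\le k$. This also covers the sets in $\cL$ whose price exceeds $kb$.
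\end{proof}

Call $\mu$ \emph{$\alpha$-good} if for all $Y\subseteq R$ and $y\in Y$ there is a family of subsets of $Y\cup\{\bot\}$ that connects every vertex of $Y$ to $y$ or to $\bot$, and whose $\mu$-values sum to at most $\alpha\,\st(Y)+O(\theta|Y|)$.

\begin{lemma}\label{lem:good}
If $\mu$ is $\alpha$-good and $\alpha\ge1$, then $\pen(F)\le\alpha\,\opt+O(qb)$.
\end{lemma}
\begin{proof}
Let $F^*$ be optimal. The components of $(V,F^*)$ split $R$ into sets $Y$ with $\sum_Y\st(Y)\le d(F^*)$. In each class of $(\cP,F^*)$ choose a start vertex $v$, taking $x_0$ in its own class, and use the pair $\{v,\bot\}$. These pairs have total value at most $b(\cl(\cP,F^*)-1)+s\theta$.

Order the sets $Y$ of a class so that the first contains the start vertex, and each later one has a vertex sharing a part of $\cP$ with a vertex of an earlier one. Let $y\in Y$ be that start vertex or that vertex, respectively. In the latter case also use the corresponding pair, whose value is at most $\theta$. Finally, use the family given for each $(Y,y)$.

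We have built a connected hypergraph on $R\cup\{\bot\}$ of total value at most $\alpha\,\opt+O(s\theta)$. Since $s\theta\le qb$, Lemma~\ref{lem:cert} finishes the proof.
\end{proof}

\section{Sublinear time dynamic algorithms}\label{sec:algorithms}
It remains to choose the hubs and the moves to be examined. Each choice gives a solver, and hence a dynamic algorithm by Theorem~\ref{thm:reduction}.

\subsection{Pairs}
\begin{theorem}\label{thm:pairs}
Let $\eps>0$ and $\ell\ge2$ be fixed. After polynomial preprocessing, one can deterministically maintain a $(4\ell-6+\eps)$-approximate Steiner tree in $\tO(n^{1/\ell})$ amortized time per update. In particular, the ratio $2+\eps$ is achieved in $\tO(\sqrt n)$ time. In planar graphs the ratio $2+\eps$ is achieved in polylogarithmic time.
\end{theorem}
\begin{proof}
Take $k=2$. If $\mu(u,v)\le\sigma d(u,v)+\theta$ for all $u,v\in R$, then the edges of a minimum spanning tree of $Y$ show that $\mu$ is $2\sigma$-good.

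For general graphs use the labeling of Lemma~\ref{lem:tz}. If $q<|A_{\ell-1}|$, let $\cL$ consist of all pairs. There are $O(s\kappa n^{1/\ell})$ of them, and we get $\sigma=1$. Otherwise let $A=A_{\ell-1}\cup\{x_0\}$ and let $\cL$ be the edge set of $\Gamma(R)$. Consider $u,v\in R$. In the first case of Lemma~\ref{lem:tz}, Lemma~\ref{lem:gamma} and the ultrametric inequality give $\mu(u,v)\le(2\ell-3)d(u,v)+\theta$. In the second case,
\[
\mu(u,v)\le\max(\mu(u,\bot),\mu(v,\bot))\le(\ell-1)d(u,v)+\theta.
\]
So $\sigma=2\ell-3$ works, and we have a $(4\ell-6,n^{1/\ell})$-solver.

For planar graphs use the planar labeling and let $\cL$ be the edge set of $\Gamma(R)$. This gives $\sigma=1+\eps$ with $|\cL|=O(s\log^2n)$.
\end{proof}

\subsection{Triples}
Now take $k=3$. The \emph{ball} of $v\in R$ is $\{x\in V:d(v,x)<h(v)\}$. Let $C(x)$ be the set of vertices of $R$ whose balls contain $x$. To make these sets small we adapt the center selection of~\cite{TZ01}.

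\begin{lemma}\label{lem:clusters}
If $q>n^{1/3}$, then in $\tO(sn^{2/3})$ time one can choose the hubs and compute all nonempty sets $C(x)$, so that $|C(x)|\le2\kappa\ln n\log_2n$ for every $x$.
\end{lemma}
\begin{proof}
During preprocessing, list the $\Delta=\min(n,\lceil n^{2/3}\ln n\rceil)$ nearest vertices of every vertex, and find a hitting set of size at most $1+n^{1/3}$. Start with this set and $x_0$ as hubs. Every ball is then a prefix of a list, and adding hubs only shrinks it.

Let $X$ be the set of vertices $x$ that violate the bound, and let $a=\lceil|X|\ln n\log_2n/q\rceil$. For every $v$ whose ball contains at least $a$ vertices of $X$, take the $a$ nearest of them. Add to $A$ a hitting set of these lists, which has size at most $1+q/\log_2n$. Now every ball contains at most $a-1$ vertices of $X$, so
\[
\sum_{x\in X}|C(x)|\le s(a-1)\le|X|\,\kappa\ln n\log_2n.
\]
Thus at most half of $X$ still violates the bound. After at most $1+\log_2n$ rounds $X$ is empty, and we have added $O(q+\log n)=O(q)$ hubs. Each round takes $\tO(s\Delta)$ time.
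\end{proof}

\begin{lemma}\label{lem:116}
If $\cL$ contains all pairs and triples that lie within some $C(x)$, then $\mu$ is $11/6$-good.
\end{lemma}
\begin{proof}
First, $\mu(u,v)\le d(u,v)+\theta$ for all $u,v\in R$. If $d(u,v)\ge\max(h(u),h(v))$, this follows by going through $\bot$. Otherwise, say $d(u,v)<h(u)$. Then $v$ is not a hub, so $h(v)>0$ and $u,v\in C(v)$.

Given $Y$ and $y$, run the tournament with ranges $h(v)$. Write $d'$ for distances along the tree. We build a family of sets and bound their values, omitting an additive $\theta$ per set.

If a token $v$ expires, take $\{v,\bot\}$. If it reaches the root unexpired, take $\{v,y\}$. In both cases the value is at most $d(P_v)$.

The remaining tokens lose a contest. For each token $w$, group its wins into consecutive pairs, starting from the \emph{last} win; the first win may stay single. For a single win over $v$ at a node $x$, take $\{v,w\}$, of value at most $d(P_v)+d'(w,x)$.

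Consider a pair of wins of $w$, over $v$ at $x$ and then over $u$ at $z$. Both $v$ and $w$ were unexpired at $x$, so they lie in $C(x)$. If also $u\in C(x)$, take $\{u,v,w\}\in\cL$ and use~\eqref{eq:star}. Otherwise $h(u)\le d(u,x)$, and we take $\{v,w\}$ and $\{u,\bot\}$. In both cases the total value is at most
\[
d(u,x)+d(v,x)+\tfrac32d(w,x)\le d(P_u)+d(P_v)+d'(x,z)+\tfrac32d'(w,x).
\]

Every token now shares a set with $\bot$, with $y$, or with the token that beat it. Hence the family has the required connectivity, and it has fewer than $|Y|$ sets.

An edge $e\in P_w$ is charged once as a part of $P_w$. It is charged $3/2$ for every pair of wins of $w$ that both come after $e$. If $J_e$ is odd, it is charged $1$ more, either by a single win or by a pair with $e$ between $x$ and $z$. The total is $1+\frac32\lfloor J_e/2\rfloor+(J_e\bmod2)$. By~\eqref{eq:wins}, its expectation is at most
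\[
1+\sum_{i\ge1\text{ odd}}2^{-i}+\frac12\sum_{i\ge2\text{ even}}2^{-i}=1+\frac23+\frac16=\frac{11}6.
\]
Some outcome of the coins therefore gives the required family.
\end{proof}

\begin{theorem}\label{thm:triples}
For fixed $\eps>0$, after polynomial preprocessing, one can deterministically maintain an $(11/6+\eps)$-approximate Steiner tree in $\tO(n^{2/3})$ amortized time per update.
\end{theorem}
\begin{proof}
If $q\le n^{1/3}$, let $\cL$ consist of all $O(s\kappa^2n^{2/3})$ pairs and triples. Otherwise apply Lemma~\ref{lem:clusters} and list the pairs and triples within each $C(x)$; there are $\tO(s\kappa^3n^{2/3})$ of them. By Lemmas~\ref{lem:116} and~\ref{lem:good} we have an $(11/6,n^{2/3})$-solver. In Theorem~\ref{thm:reduction} we use the labeling with $\ell=2$.
\end{proof}

\subsection{Larger components}
Let $k=2^{\lceil1/\eps\rceil}$ and $A=\{x_0\}$, and build $G^+$ with $\ell=2k$. It has $\tO(m^{1+1/(2k)})$ edges. We replace the scan of $\cL$ by an implicit search, which combines color coding~\cite{AYZ} with the Dreyfus--Wagner recurrence~\cite{DW}. Free links and exit links are still examined in every pass, and only permitted moves are made. Hence the bound on the number of passes and Lemma~\ref{lem:cert}, with $\cL=\emptyset$, remain valid.

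\begin{lemma}\label{lem:implicit}
The search can be run in $m^{1+1/(2k)}(\kappa\log n)^{O(1)}$ time so that
\[
\mu(\tau)\le(1+\eps)\ln4\cdot\st(\tau)+O(\theta)\qquad\text{for all $\tau\subseteq R$ with $2\le|\tau|\le k$.}
\]
\end{lemma}
\begin{proof}
We describe one pass. Let $W_0$ be the tree at its start, and let $Z$ be the set of vertices of $R$ in the links inserted so far in this pass.

\emph{Rounds.} For each multiple $r$ of $\theta$ in $[0,kb]$, give distinct $O(\log n)$-bit names to the components of the forest formed by the edges of $W_0$ lighter than $r$. The \emph{$r$-name} of a vertex is the name of its component. We run one round for every choice of:
\begin{itemize}
\item a size $j\in\{2,\dots,k\}$;
\item nonnegative multiples $r_2,\dots,r_j$ of $\theta$, whose sum $r^*$ satisfies $\theta\le r^*\le kb$;
\item a bit position and a bit value for every pair of indices $1\le i'<i\le j$.
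\end{itemize}
There are $(\kappa\log n)^{O(1)}$ rounds. For a pair $i'<i$, we demand that the $r_i$-name of the $i$-th vertex has the chosen value at the chosen position, and that the $r_i$-name of the $i'$-th vertex has the opposite value there. Let $X_i$ be the set of vertices of $R$ that meet all demands on the $i$-th vertex. Every \emph{transversal} $(v_1,\dots,v_j)\in X_1\times\dots\times X_j$ consists of distinct vertices and satisfies
\begin{equation}\label{eq:sep}
\mu_{W_0}(v_{i'},v_i)\ge r_i\qquad\text{for all }i'<i.
\end{equation}
Conversely, every tuple of distinct vertices satisfying~\eqref{eq:sep} is a transversal for some choice of the bits.

For $i\ge2$, we remove $v$ from $X_i$ as soon as $\mu_{W_0}(v,z)<r_i$ for some $z\in Z\cup\{\bot\}$. This takes $O(s)$ time per round, by marking components. A surviving transversal satisfies~\eqref{eq:sep} also for the current tree $W$. Indeed, old edges have not become lighter, and new edges have both ends in $Z\cup\{\bot\}$, which the component of $v_i$ avoids. Thus its vertex set $\tau$ has $\mu_W(\tau)\ge r^*$.

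\emph{The circuit.} Give each edge $xx'$ of $G^+$ the cost $\lceil d(x,x')/\theta\rceil\ge1$, and let $c^*=\lfloor(r^*-\theta)/(\theta\ln4)\rfloor=O(\kappa)$. For $x\in V$, a nonempty $I\subseteq\{1,\dots,j\}$ and an integer $0\le c\le c^*$, create a gate $(x,I,c)$. It is true if and only if one of the following holds:
\begin{itemize}
\item $I=\{i\}$ and $x\in X_i$;
\item $(x',I,c-c')$ is true for some edge $xx'$ of cost $c'\le c$;
\item $(x,I_1,c_1)$ and $(x,I_2,c_2)$ are true for some partition of $I$ into nonempty sets $I_1,I_2$ and some $c_1+c_2=c$.
\end{itemize}
By induction, the gate is true exactly when some tree in $G^+$ of cost at most $c$ contains $x$ and meets $X_i$ for all $i\in I$. The gates form an acyclic monotone circuit of size $|E(G^+)|\kappa^{O(1)}$. During a round its inputs only switch from true to false. Each gate keeps a list of its true inputs, so all updates together take time linear in the size of the circuit.

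While some gate $(x,\{1,\dots,j\},c^*)$ is true, we trace it back, in $O(c^*+k)$ time, to a surviving transversal $\tau$ with $\st(\tau)\le\theta c^*$. By Lemma~\ref{lem:ln4},
\[
\phi(\tau)+\theta\le r^*\le\min(\mu_W(\tau),kb).
\]
So the move on $\tau$ is permitted. We execute it and update the sets $X_i$. The whole search makes $O(s\kappa)$ moves, and the time bound follows.

\emph{The last pass.} Let $\tau=\{v_1,\dots,v_j\}$, where $v_1$ minimizes $\mu(\cdot,\bot)$ on $\tau$. Let $r_i$ be $\min_{i'<i}\mu(v_{i'},v_i)$ rounded down to a multiple of $\theta$. Then $r^*\le\mu(\tau)\le kb$ and $\mu(\tau)\le r^*+k\theta$, so we may assume $r^*\ge\theta$. As $\mu_{W_0}\ge\mu$, the tuple is a transversal in some round with these values $r_i$. None of its vertices is ever removed, because for $i\ge2$ and $z\in Z\cup\{\bot\}$ we have
\[
\mu_{W_0}(v_i,z)\ge\mu(v_i,z)=\mu(v_i,\bot)\ge\mu(v_i,v_1)\ge r_i.
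\]
Since the round ended, every tree of $G^+$ containing $\tau$ has cost greater than $c^*$. By Lemma~\ref{lem:hop}, one such tree has cost at most $(1+\eps)\st(\tau)/\theta+2k\chi$. Therefore $r^*\le(1+\eps)\ln4\cdot\st(\tau)+O(\theta)$, as required.
\end{proof}

\begin{theorem}\label{thm:ln4}
For every fixed $\eps>0$ there is $\delta>0$ such that, after polynomial preprocessing, one can deterministically maintain a $(\ln4+\eps)$-approximate Steiner tree in $O(m^{1-\delta})$ amortized time per update.
\end{theorem}
\begin{proof}
If $q\le m^{1/k}$, let $\cL$ consist of all subsets of $R$ of size between $2$ and $k$. There are $O(s\kappa^{k-1}m^{1-1/k})$ of them, and Lemmas~\ref{lem:cert} and~\ref{lem:ln4} give the inequality of Lemma~\ref{lem:implicit}. Otherwise we use Lemma~\ref{lem:implicit} itself. In this case $s\ge q>m^{1/k}$, so $m^{1+1/(2k)}\le s\,m^{1-1/(2k)}$.

In both cases, the family of Theorem~\ref{thm:bd} for $Y$ shows that $\mu$ is $(1+\eps)^2\ln4$-good. We obtain a solver with this ratio and $T=m^{1-1/(2k)}$. Apply Theorem~\ref{thm:reduction} with the labeling for $\ell=2$. Taking $\delta=1/(3k)$ absorbs the logarithmic factors, and it remains to rescale $\eps$.
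\end{proof}

\section{Conclusions}\label{sec:conclusions}
We have shown that neither the stretch of distance oracles nor the spanning tree heuristic limits the quality of dynamic Steiner trees with sublinear update time. The following questions remain open.
\begin{enumerate}
\item Can the ratio $\ln4+\eps$ be achieved in $O(n^{1-\delta})$ time in dense graphs? By Theorem~\ref{thm:reduction} it suffices to find a batch solver. Ours is too slow because it reads the edges between Steiner vertices.
\item Can a ratio below $2$ be achieved in $\tO(\sqrt n)$ time? We have no lower bound that excludes it.
\item Is there a dynamic approximation scheme for planar graphs, as asked in~\cite{LOPSZ}? Theorem~\ref{thm:ln4} gives $\ln4+\eps$ in sublinear time.
\item Can the update times be made worst-case, with polynomial dependence on $1/\eps$ in Theorems~\ref{thm:pairs} and~\ref{thm:triples}?
\end{enumerate}

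\begin{thebibliography}{99}\small
\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick. Color-coding. \emph{J. ACM}, 1995.
\bibitem{BS} J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem{BD} A. Borchers, D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.}, 1997.
\bibitem{BGRS} J. Byrka, F. Grandoni, T. Rothvoß, L. Sanità. Steiner tree approximation via iterative randomized rounding. \emph{J. ACM}, 2013.
\bibitem{CGJWX} T-H. H. Chan, G. Goranci, S. H.-C. Jiang, B. Wang, Q. Xue. Fully dynamic algorithms for Euclidean Steiner tree. arXiv:2311.18365.
\bibitem{CKT} Y. Chen, S. Khanna, Z. Tan. Query complexity of the metric Steiner tree problem. \emph{SODA}, 2023.
\bibitem{CKMPS} M. Cygan, Ł. Kowalik, M. Mucha, M. Pilipczuk, P. Sankowski. Fast approximation in subspaces by doubling metric decomposition. arXiv:0911.1626.
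\bibitem{CS} A. Czumaj, C. Sohler. Estimating the weight of metric minimum spanning trees in sublinear time. \emph{SIAM J. Comput.}, 2009.
\bibitem{DW} S. E. Dreyfus, R. A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1971.
\bibitem{EN} M. Elkin, O. Neiman. Linear-size hopsets with small hopbound, and constant-hopbound hopsets in RNC. \emph{SPAA}, 2019.
\bibitem{GHMY} J. Giliberti, M. Hajiaghayi, M. Mahdavi, X. Yang. Dynamic Steiner tree under edge updates. arXiv:2611.04506.
\bibitem{GGK} A. Gu, A. Gupta, A. Kumar. The power of deferral: maintaining a constant-competitive Steiner tree online. \emph{STOC}, 2013.
\bibitem{GK} A. Gupta, A. Kumar. Online Steiner tree with deletions. \emph{SODA}, 2014.
\bibitem{GP} M. Gupta, R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. \emph{FOCS}, 2013.
\bibitem{HLT} J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 2001.
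\bibitem{HP} S.-E. Huang, S. Pettie. Thorup--Zwick emulators are universally optimal hopsets. \emph{Inf. Process. Lett.}, 2019.
\bibitem{IW} M. Imase, B. M. Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.}, 1991.
\bibitem{JLNRS} L. Jia, G. Lin, G. Noubir, R. Rajaraman, R. Sundaram. Universal approximations for TSP, Steiner tree, and set cover. \emph{STOC}, 2005.
\bibitem{LOPSZ} J. Łącki, J. Oćwieja, M. Pilipczuk, P. Sankowski, A. Zych. The power of dynamic distance oracles: efficient dynamic algorithms for the Steiner tree. \emph{STOC}, 2015. Full version: arXiv:1308.3336.
\bibitem{MRTV} S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Tight bounds for sublinear metric Steiner tree. arXiv:2611.11986.
\bibitem{Meh} K. Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. \emph{Inf. Process. Lett.}, 1988.
\bibitem{ST} D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 1983.
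\bibitem{Tho} M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 2004.
\bibitem{TZ01} M. Thorup, U. Zwick. Compact routing schemes. \emph{SPAA}, 2001.
\bibitem{TZ05} M. Thorup, U. Zwick. Approximate distance oracles. \emph{J. ACM}, 2005.
\bibitem{TrZ} V. Traub, R. Zenklusen. Local search for weighted tree augmentation and Steiner tree. \emph{SODA}, 2022. arXiv:2107.07403.
\bibitem{Zel} A. Zelikovsky. An 11/6-approximation algorithm for the network Steiner problem. \emph{Algorithmica}, 1993.
\end{thebibliography}
\end{document}
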